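\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Extending surface group actions from the circle\\ to surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g,h\geq 2$. Every smooth, orientation preserving action of the genus $h$ surface group on the circle is shown to be the boundary of a smooth action on the surface of genus $g$ with one boundary component. No handles have to be added to the base, and the actions of maximal Euler number are included. We also realise the point-pushing subgroup of the mapping class group by diffeomorphisms of the blown-up surface. These results answer questions of Mann and Tshishiku.
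\end{abstract}

\section{Introduction}

A group acting on a compact manifold $M$ also acts on $\partial M$, and it is a basic problem to decide which actions on the boundary arise in this way. For the whole group $\Diff_0(\partial M)$ the problem goes back to Ghys \cite{Ghys} and was solved by Chen and Mann \cite{CM}; see \cite{MN} for obstructions for other groups. We consider the classical case of a surface group
$$
\pi_h=\langle a_1,b_1,\dots,a_h,b_h \mid [a_1,b_1]\cdots[a_h,b_h]\rangle
$$
acting on the boundary of $\Sigma_g^1$, the compact oriented surface of genus $g$ with one boundary circle. In the language of bundles, one asks whether a flat circle bundle over the closed surface $\Sigma_h$ is the fibrewise boundary of a flat $\Sigma_g^1$-bundle.

An action $\rho$ of $\pi_h$ on the circle has an Euler number $e(\rho)$, and $|e(\rho)|\leq 2h-2$ by the Milnor--Wood inequality \cite{Wood}. When $g\geq1$ and $e(\rho)\neq0$, an extension cannot consist of maps isotopic to the identity \cite[\S2.1]{MT}. So one has to find a suitable relation in the mapping class group and make it hold exactly for diffeomorphisms.

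\vskip .1in
{\it Stabilisation:}

On the level of mapping classes the answer is known. Baykur, Korkmaz and Monden \cite{BKM} showed that for $g\geq2$ every Euler number allowed by the Milnor--Wood inequality occurs for some $\Sigma_g^1$-bundle over $\Sigma_h$. Flat bundles have so far been obtained by the method of Kotschick and Morita \cite{KM}. One chooses arbitrary representatives for the generators, writes the resulting error as a product of commutators, and adds one handle to the base for each commutator. In this way Bowden \cite{Bowden} extended circle actions after precomposing them with a pinch map $\pi_{h+k}\to\pi_h$.

A stabilised action never has maximal Euler number. Mann and Tshishiku \cite[\S2.1]{MT} therefore asked how many handles are really needed, whether this number is different for homeomorphisms and for diffeomorphisms, and whether even one action of maximal Euler number extends to $\Sigma_g^1$ by homeomorphisms.

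\vskip .1in
{\it Point pushing:}

The basic example with maximal Euler number comes from the Birman exact sequence
$$
1\longrightarrow \pi_g\longrightarrow \Mod(\Sigma_g,p)\longrightarrow \Mod(\Sigma_g)\longrightarrow 1 .
$$
Bestvina, Church and Souto \cite{BCS} proved that for $g\geq 2$ the point-pushing subgroup $\pi_g$ is not realised by $C^1$ diffeomorphisms fixing $p$. Their obstruction lies in the linear action on the tangent space at $p$. It disappears when $p$ is blown up to a boundary circle on which the group may act freely, in the sense that no condition is imposed there. Mann and Tshishiku \cite[\S2.1]{MT} asked whether a realisation by homeomorphisms then exists.

\vskip .1in
{\it Main results:}

All actions in this paper preserve orientation, and are $C^\infty$ unless stated otherwise.

\begin{theorem}
Let $g,h\geq2$. Every action of $\pi_h$ on $S^1=\partial\Sigma_g^1$ extends to an action on $\Sigma_g^1$.
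\end{theorem}

The same holds for actions by homeomorphisms, see section 4.1. So for $h\geq 2$ no stabilisation is needed in either category, and all actions of maximal Euler number extend.

Collapsing the boundary to a point $p$ defines a homomorphism $\Diff(\Sigma_g^1)\to\Mod(\Sigma_g,p)$.

\begin{theorem}
For $g\geq2$ the point-pushing homomorphism $\pi_g\to\Mod(\Sigma_g,p)$ lifts to $\Diff(\Sigma_g^1)$. The lift can be chosen to restrict to a Fuchsian action on the boundary.
\end{theorem}

Let $\Diff_c(\Sigma_g^1)$ be the group of diffeomorphisms which are the identity near the boundary, and let $\tau$ be a standard Dehn twist in a collar, see (2.3).

\begin{theorem}
For $g\geq2$ and $n\neq0$ the commutator length of $\tau^n$ in $\Diff_c(\Sigma_g^1)$ is $\lfloor(|n|+3)/2\rfloor$.
\end{theorem}

This is the value found in \cite{BKM} for the mapping class of $\tau^n$.

The main step is an explicit pair of diffeomorphisms of the two-holed torus whose commutator is supported in three disjoint annuli, Proposition 3.1. It confines the error in the surface relation to annuli. There the error can be removed using only the generators which are already present. For this we let one generator push the annulus along itself, and adapt the displacement argument of Burago, Ivanov and Polterovich \cite{BIP}, which belongs to a circle of ideas going back to Fisher \cite{Fisher} and Mather \cite{Mather}.

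Section 2 develops these tools. The three theorems are proved in section 3. Section 4 treats lower regularity, fibres of genus zero and one, and the disc-pushing and handle-pushing subgroups.

\section{Preliminary results}

We first recall some facts about commutators. We then show how to simplify an error which is supported in an annulus, and deduce that the extension problem depends only on the Euler number.

\subsection{Commutators}

We write $S^1=\R/\Z$ and $[x,y]=xyx^{-1}y^{-1}$. In any group,
\begin{align}
[kAk^{-1},Bk^{-1}]&=[k,A]\,[A,B],\\
[kA,B]&=k\,[A,B]\,Bk^{-1}B^{-1}.
\end{align}
If the diffeomorphisms $x,y$ are supported in a set on which $A$ and $B$ are the identity, then also $[xA,yB]=[x,y][A,B]$.

A \emph{tuple} on a surface is a sequence of diffeomorphisms $A_1,B_1,\dots,A_h,B_h$. Its \emph{relator} is $[A_1,B_1]\cdots[A_h,B_h]$. Thus an action of $\pi_h$ is a tuple with trivial relator. An action is \emph{collared} if it has the form $\rho\times\id$ on a collar of the boundary. Collared actions which agree on a boundary circle can be glued along it. For an action $\rho$ on $S^1$, the relator of any lifts of the generators to $\R$ is translation by an integer, and this is the Euler number $e(\rho)$.

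For an open subset $U$ of a surface, let $G(U)$ be the group of diffeomorphisms which are isotopic to the identity by an isotopy with compact support in $U$. We use the following standard results \cite{Thurston}, \cite{Banyaga}.

\begin{theorem}
The group $G(U)$ is perfect. For any open cover $\{U_i\}$ of $U$ it is generated by the subgroups $G(U_i)$. \qed
\end{theorem}

Fix a smooth function $\chi:[0,1]\to[0,1]$ which vanishes near $0$ and satisfies $\chi(1-t)=1-\chi(t)$. The \emph{standard twist} of $S^1\times[0,1]$ is
\begin{equation}
\tau(\theta,t)=(\theta+\chi(t),t).
\end{equation}
The reflection $t\mapsto1-t$ conjugates $\tau$ to $\tau^{-1}$.

\subsection{Funnels}

A \emph{funnel} for a diffeomorphism $A$ is an open annulus $E$ with coordinates $(\theta,s)\in S^1\times(0,\infty)$ such that $A(E)\subset E$ and $s\circ A=s+1$ on $E$. We call $s$ the height, and use the word `above' accordingly. A subset of $E$ is \emph{thin} if $s$ varies on it by less than $1/4$.

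A diffeomorphism is \emph{level} if it has compact support in $E$ and preserves $s$. It is then a loop in $\Diff(S^1)$ and so has a degree. The degree is the power of the Dehn twist to which it is isotopic in $E$.

A level diffeomorphism of degree zero is a product of level diffeomorphisms each of which lies in $G(D)$ for a thin open disc $D$. Indeed, it has the form $(\theta+\varphi(\theta,s),s)$ with $\varphi$ real valued and compactly supported. Subdividing the isotopy given by $u\varphi$, $0\leq u\leq 1$, we may assume that $\varphi$ is $C^1$-small. For a fine partition of unity $\psi_1,\psi_2,\dots$ the functions $(\psi_1+\dots+\psi_j)\varphi$ then define level diffeomorphisms, and their successive quotients are the required factors.

\begin{lemma}
Let $E$ be a funnel for $A$, and let $\tau_0$ be a copy of the standard twist in a thin annulus $S^1\times I\subset E$. Suppose that
$$f=f'f''\tau_0^{\,j},$$
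where $f'$ is level of degree zero, $f''\in G(R)$ for a thin open annulus $R\subset E$, and $j\in\Z$. Then for every $s_0$ there are a closed disc $\Delta\subset E$ above height $s_0$, elements $x,y\in G(\operatorname{int}\Delta)$, an integer $N>0$, and a diffeomorphism $k$ with compact support in $E$ such that
$$
[k,A]=(A^N\tau_0^{-j}A^{-N})\,[x,y]\,f .
$$
The support of $A^N\tau_0A^{-N}$ lies above $\Delta$. If $j=0$ then $k\in G(E)$.
\end{lemma}

\begin{proof}
Factor $f'$ as just described, and factor $f''$ into elements supported in discs in $R$. By Theorem 2.1 each factor is a product of commutators in its own disc. This gives
$$f=f_m\cdots f_2f_1,\qquad f_1=\tau_0^{\,j},$$
where for $i\geq2$ the map $f_i$ is a commutator in $G(\operatorname{int}D_i)$ for a thin closed disc $D_i$. Put $D_1=S^1\times I$.

Each partial product $f_i\cdots f_1$ is a composition of level maps and at most two maps with thin support. It therefore changes heights by less than $1/2$. Hence
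$$X_0=A,\qquad X_i=f_i\cdots f_1A$$
all map $E$ into itself and raise every height by more than $1/2$. In particular the sets $X_{i-1}^l(D_i)$, $l\geq0$, are pairwise disjoint and their heights tend to infinity. For $n_i>0$ put
$$
k_i=\prod_{l=0}^{n_i-1}X_{i-1}^lf_iX_{i-1}^{-l},\qquad e_i=X_{i-1}^{n_i}f_i^{-1}X_{i-1}^{-n_i}.
$$
The factors have disjoint supports, so $[k_i,X_{i-1}]=e_if_i$. Equivalently,
$$k_iX_{i-1}k_i^{-1}=e_iX_i.$$

Choose $n_m,n_{m-1},\dots,n_1$ in this order, so large that $X_{i-1}^{n_i}(D_i)$ lies above $s_0$ and above all the sets $X_{i'-1}^l(D_{i'})$ with $i'>i$ and $l\leq n_{i'}$. Then $e_i$ commutes with $k_{i'}$ for $i'>i$. So $k=k_m\cdots k_1$ satisfies
$$kAk^{-1}=e_1e_2\cdots e_m\,fA.$$
The maps $e_2,\dots,e_m$ are commutators in disjoint discs. Their product is therefore a single commutator $[x,y]$. These discs can be enclosed in one disc $\Delta$ above $s_0$ and below $A^{n_1}(D_1)$. Take $N=n_1$.
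\end{proof}

Our funnels all arise as follows. Fix $0<t_-<t_+<1$ and a diffeomorphism $\lambda$ of $[0,1]$ with $\lambda(t)>t$ on $(t_-,t_+)$ and $\lambda(t)=t$ elsewhere. Suppose that $A$ preserves a cylinder $S^1\times[0,1]$ and covers a positive power of $\lambda$ there. Then $S^1\times(t_*,t_+)$ is a funnel for $A$ for every $t_*\in(t_-,t_+)$, with height a suitable increasing function of $t$.

\subsection{Changing the action on the boundary}

From now on $h\geq2$. Let $S^1\times[0,1]$ be a collar of a boundary circle $S^1\times\{1\}$ of a compact surface $M$. We call a tuple on $M$ \emph{funnelled of degree $n$} at this circle if
\begin{enumerate}[(a)]
\item all $A_i,B_i$ are the identity near $t=1$;
\item some $E=S^1\times(t_*,t_+)$ is a funnel for $A_1$, with height an increasing function of $t$;
\item for some $t'<t_+$, all $A_i,B_i$ with $i\geq2$ are the identity for $t\geq t'$;
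\item the relator is a level diffeomorphism of $E$ of degree $n$.
\end{enumerate}

\begin{lemma}
A funnelled tuple of degree $n$ can be changed, by multiplying its members on either side with diffeomorphisms compactly supported in $E$, so that for some new collar $S^1\times[0,1]$ the relator is $\tau^n$ and all $A_i,B_i$ with $i\geq2$ are the identity on this collar.
\end{lemma}

\begin{proof}
Let $r$ be the relator. Apply Lemma 2.2 to $A=A_1$ and $f=r^{-1}$, with $j=-n$, $f''=\id$ and $s_0$ above $t'$. Change the first pair as in (2.1). The relator becomes $(A_1^N\tau_0^{\,n}A_1^{-N})[x,y]$. All other pairs are the identity on $\Delta$, so replacing $(A_2,B_2)$ by $(yA_2,xB_2)$ removes the factor $[x,y]$. Let the new collar begin at a height between $\Delta$ and the remaining twist, and parametrise it so that this twist is standard.
\end{proof}

\begin{proposition}
Let $\rho$ be an action of $\pi_h$ on $S^1$.
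\begin{enumerate}[(i)]
\item Suppose that $M$ carries a tuple which is funnelled of degree $-e(\rho)$ at a boundary circle. Then there is an action on $M$ which equals $\rho\times\id$ near this circle. Its generators are isotopic to those of the tuple, with the circle allowed to move, and agree with them near the rest of $\partial M$.
\item If $e(\rho')=e(\rho)$, there is a collared action on $S^1\times[0,1]$ with ends $\rho'$ and $\rho$.
\item There is a collared action on the disc with boundary $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $t_*\in(t_-,t_+)$ and smooth paths $a_{i,t},b_{i,t}$ in $\Diff(S^1)$ from $\rho(a_i),\rho(b_i)$ to the identity, constant outside a compact subinterval of $(t_*,t_+)$. On $M'=S^1\times[0,1]$ put
$$
A_1'(\theta,t)=(a_{1,t}(\theta),\lambda(t)),
$$
and let all other members of the tuple act by their paths and preserve $t$. The relator preserves $t$ and has compact support in $S^1\times(t_*,t_+)$. Its lift to $\R\times[0,1]$ runs from translation by $e(\rho)$ to the identity. So this tuple is funnelled of degree $n=-e(\rho)$ at $t=1$, and it equals $\rho\times\id$ near $t=0$.

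The reversal $(B_h,A_h,\dots,B_1,A_1)$ of a tuple has the inverse relator. Apply the construction above and Lemma 2.3 to the reversal of $\rho$, and reverse the result. We obtain a tuple $(A_i',B_i')$ on $M'$ which equals $\rho\times\id$ near one end and has relator $\tau^n$ in a collar of the other end. Now all pairs except the \emph{last} are the identity on this collar.

To prove (i), apply Lemma 2.3 to the tuple $(A_i,B_i)$ on $M$. Form $M\cup M'\cong M$ by identifying the two collars through $t\mapsto1-t$, and extend all maps by the identity. Write $c_i=[A_i,B_i]$ and $c_i'=[A_i',B_i']$. The pairs $(A_j,B_j)$ and $(A_i',B_i')$ have disjoint supports unless $j=1$ and $i=h$. As $h\geq2$, the tuple $(A_iA_i',B_iB_i')$ has relator
$$
c_1c_1'\cdots c_hc_h'=(c_1\cdots c_h)(c_1'\cdots c_h')=\tau^n\tau^{-n}=\id .
$$
This proves (i). For (ii), apply (i) to the funnelled tuple on the cylinder constructed from $\rho'$.

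By (ii) it suffices to prove (iii) for one action of each Euler number allowed by the Milnor--Wood inequality. Each of these numbers is attained by a representation in $\PSL_2(\R)$ \cite{Goldman}, which acts on the closed unit disc. We make this action collared by a familiar change of coordinates, compare \cite{Parkhe}. If $u$ is the distance to the boundary, each element has the form $(\theta,u)\mapsto(\Theta(\theta,u),u\,\kappa(\theta,u))$ with $\Theta$ and $\kappa>0$ smooth. Substitute $u=\exp(-e^{1/r})$ near the boundary. The second component becomes
$$
r\longmapsto \frac{r}{1+r\log(1-e^{-1/r}\log\kappa)} .
$$
So the map is infinitely tangent to $(\Theta(\theta,0),r)$ along $r=0$, and extends smoothly as a product to an external collar $r\leq0$.
\end{proof}

\section{Proofs of the main theorems}

We construct the basic commutator first. From it we obtain actions on $\Sigma_2^1$ with all possible Euler numbers. Fibres of higher genus are then reached by taking covers.

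\subsection{A commutator on the two-holed torus}

Let $S$ be a torus with two boundary circles $\partial_p$ and $\partial_q$.

\begin{proposition}
There are $A,B\in\Diff_c(S)$ and a decomposition $S=Z\cup P\cup K_p\cup K_q$ into a one-holed torus $Z$ with a spine $\Xi$, a pair of pants $P$, and collars $K_p,K_q$ of $\partial_p,\partial_q$, with the following properties.
\begin{enumerate}[(i)]
\item There are $t_-<t_2<t_3<t_+$ such that each of $K_p,K_q$ is the part $t\geq t_2$ of a collar $S^1\times[0,1]$ preserved by $A$ and $B$. On this collar $A$ covers $\lambda$ and $B$ preserves $t$. For $t\geq t_3$ we have $A(\theta,t)=(\theta,\lambda(t))$ and $B=\id$.
\item $[A,B]$ is the identity near $P\cup\Xi$. In each of the three annuli $K_p$, $K_q$ and $Z\setminus\Xi$ it is isotopic to a single Dehn twist. The first two twists have the same handedness, and the third has the opposite one.
\item When $\partial_p$ is collapsed to a point $p$, the maps $A$ and $B$ represent the pushes of $p$ along a basis of the fundamental group.
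\item There is a point $v\in\Xi$ with $B(v)\in\Xi\setminus\{v\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: four graphs.} In $T=\R^2/\Z^2$ let $q=(0,0)$ and $p=(\frac12,\frac12)$. Choose a smooth arc $J$ from $q$ to $p$ in the square $[0,\frac12]^2$ along which both coordinates are non-decreasing. We take it to be diagonal near its ends, vertical near $z_1=(\frac18,\frac14)$ and horizontal near $z_2=(\frac14,\frac38)$, and to pass through both of these points. For signs $\epsilon,\eta$ let $J_{\epsilon\eta}$ be the image of $J$ under $(x,y)\mapsto(\epsilon x,\eta y)$, and put
$$
V_\epsilon=\{x=-\epsilon/4\},\qquad H_\eta=\{y=-\eta/4\},\qquad \Gamma_{\epsilon\eta}=J_{\epsilon\eta}\cup V_\epsilon\cup H_\eta .
$$
The arc $J_{\epsilon\eta}$ is disjoint from $V_\epsilon\cup H_\eta$. It crosses $H_{-\eta}$ once, at $(\epsilon/8,\eta/4)$, and it crosses $V_{-\epsilon}$ once, at $(\epsilon/4,3\eta/8)$. Remove small round open discs about $p$ and $q$ to obtain a surface $S_0$, and truncate the arcs accordingly.

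Choose orientation preserving diffeomorphisms $\phi,\psi$ of $S^1$ with
$$
\phi(-\tfrac14)=\tfrac14,\quad \phi(\tfrac18)=-\tfrac18,\qquad \psi(-\tfrac14)=\tfrac14,\quad \psi(\tfrac38)=-\tfrac38 .
$$
We define orientation preserving diffeomorphisms $\iota_{\epsilon\eta}$ from a neighbourhood of $\Gamma_{++}$ to a neighbourhood of $\Gamma_{\epsilon\eta}$, with $\iota_{++}=\id$. Near $V_+\cup H_+$ let
$$\iota_{-+}=\phi\times\id,\qquad \iota_{+-}=\id\times\psi,\qquad \iota_{--}=\phi\times\psi.$$
Near $J$ we ask that $\iota_{\epsilon\eta}$ carries $J$ to $J_{\epsilon\eta}$, is a rotation about $q$ or $p$ near the respective end, and takes $z_1,z_2$ to the two crossing points listed above. We also ask that
\begin{equation}
\iota_{-\eta}=(\phi\times\id)\,\iota_{+\eta}\ \text{ near } z_1,\qquad
\iota_{\epsilon-}=(\id\times\psi)\,\iota_{\epsilon+}\ \text{ near } z_2 .
\end{equation}
This is possible. At their first crossing points $J_{+\eta}$ and $J_{-\eta}$ are vertical and run in the same direction. At their second crossing points $J_{\epsilon+}$ and $J_{\epsilon-}$ are horizontal and run in the same direction. So we can prescribe the germs at $z_1$, at $z_2$ and at the two ends, and then join them up along $J$.

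{\it Step 2: the maps on $S_0$.} Define
$$
A=\iota_{+\eta}\,\iota_{-\eta}^{-1}\ \text{ near }\Gamma_{-\eta}\quad(\eta=\pm),\qquad
B=\iota_{\epsilon+}\,\iota_{\epsilon-}^{-1}\ \text{ near }\Gamma_{\epsilon-}\quad(\epsilon=\pm).
$$
The graphs $\Gamma_{-+}$ and $\Gamma_{--}$ meet in $V_-$ and in the two points $(-\frac18,\pm\frac14)$. Near all of these both formulae for $A$ give $\phi^{-1}\times\id$, by (3.1). So $A$ is well defined. On each boundary circle it has been prescribed near two points. Extend it to an orientation preserving diffeomorphism of the circle, and as a product in polar coordinates to a collar.

Now $A$ maps a regular neighbourhood of $\Gamma_{-+}\cup\Gamma_{--}\cup\partial S_0$ onto one of $\Gamma_{++}\cup\Gamma_{+-}\cup\partial S_0$. Each of these two graphs cuts $S_0$ into four discs. Hence $A$ extends to a diffeomorphism of $S_0$. The same argument applies to $B$. Near $\Gamma_{++}$ we have
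$$
ABA^{-1}B^{-1}=(\iota_{++}\iota_{-+}^{-1})(\iota_{-+}\iota_{--}^{-1})(\iota_{--}\iota_{+-}^{-1})(\iota_{+-}\iota_{++}^{-1})=\id .
$$
Put $\Xi=V_+\cup H_+$. As $B(-\frac14,\frac14)=(-\frac14,-\frac14)$, property (iv) holds.

We next find the class of $A$ in $\Mod(T;p,q)$. It preserves $H_+$ and $H_-$ with their sides, and these curves cut $T$ into two once-marked annuli. So it is a product of powers of the twists about $H_\pm$. Since $A(V_-)=V_+$, the two exponents sum to zero. Thus $A$ is a power of the push of $p$ around its horizontal circle. The lift of $A$ to $\R^2$ which fixes $(0,0)$ takes the end $(-\frac12,\frac12)$ of $J_{-+}$ to the end $(\frac12,\frac12)$ of $J_{++}$. So the power is $\pm1$. The same product of two twists is also a push of $q$ once around its horizontal circle. Likewise $B$ is a push of $p$, and also a push of $q$, once around a vertical circle.

{\it Step 3: the collars.} Form $S$ by attaching $S^1\times[0,1]$ along $t=0$ to each boundary circle of $S_0$. Consider one of them, and let $a,b$ be the restrictions of $A,B$ to it. Then $c=[a,b]$ is the identity near the end point $\theta_0$ of $J$. Choose
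$$t_-<t_0<t_1<t_2<t_3<\lambda(t_0).$$
Choose a path $c_t$ of circle diffeomorphisms, all equal to the identity near $\theta_0$, with $c_t=c$ for $t\leq t_0$ and $c_t=\id$ for $t\geq t_1$. For $t\leq t_2$ put
$$a_t=a,\qquad b_t=c_t^{-1}aba^{-1},$$
so that $b_t=b$ for $t\leq t_0$. Continue both paths so that they are the identity for $t\geq t_3$. All paths are taken to be constant near the $t_i$. Extend $A$ and $B$ by
$$
A(\theta,t)=(a_t(\theta),\lambda(t)),\qquad B(\theta,t)=(b_t(\theta),t).
$$
This gives (i). On the circle at $t$, the commutator acts by $a_{t'}b_{t'}a_{t'}^{-1}b_t^{-1}$, where $t'=\lambda^{-1}(t)$. For $t\leq t_2$ we have $t'<t_0$, so this map is $c_t$. Hence $[A,B]$ is the identity near $S^1\times[t_1,t_2]$ and near $\{\theta_0\}\times[0,t_2]$.

Let $P$ be the union of the two annuli $S^1\times[t_1,t_2]$ with a narrow strip along the extended arc $J$, with corners smoothed. Its complement consists of the two collars $K_p,K_q$ and a one-holed torus $Z$ with spine $\Xi$. By construction $[A,B]$ is the identity near $P\cup\Xi$.

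{\it Step 4: the twisting.} Collapse $\partial_p$ to $p$. By Step 2, the classes of $A$ and $B$ are the horizontal and vertical pushes of $p$, multiplied by powers of the central twist $T_{\partial_q}$. We remove these powers by adding full turns to the paths $a_t,b_t$ on $[t_2,t_3]$ in $K_q$. This gives (iii).

By Step 3 the class of $[A,B]$ in $\Mod(S)$ is $T_{\partial Z}^{\,i}T_{\partial_p}^{\,j}T_{\partial_q}^{\,l}$ for some $i,j,l$. After $\partial_p$ is collapsed it is the push along the commutator of the two basis loops, which is a simple loop parallel to $\partial_q$. Such a push is the product of a twist about $\partial_q$ and an opposite twist about a disjoint curve \cite[\S4.2]{FM}. So $l=-i=\pm1$. Collapsing $\partial_q$ instead gives $j=-i$. This proves (ii).
\end{proof}

\subsection{Fibres of genus two}

We build $M=\Sigma_2^1$ from $P\cup K_p$ by attaching $Z_1=Z$ to one free boundary circle of $P$ and a second copy $Z_2$ of $Z$ to the other. We do this so that there is an orientation preserving involution $\sigma$ of $M$ which preserves $P$, interchanges $Z_1$ and $Z_2$, and is $(\theta,t)\mapsto(\theta+\frac12,t)$ on $K_p$. Let $E_p\subset K_p$ and $E_q\subset K_q$ be the funnels $S^1\times(t_2,t_+)$ for $A$.

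Write $[A,B]=f_pf_qf_Z$, with the factors supported in the three annuli of Proposition 3.1(ii). The first two are level in $E_p$ and $E_q$. Embed $S$ in $M$ by mapping $K_q$ to a collar of $\partial Z_2$ in $Z_2\setminus\sigma(\Xi)$. The support of $\sigma f_Z\sigma$ is a compact subset of the interior of this last annulus. We may therefore choose the embedding so that this support lies in a thin annulus $R=S^1\times I\subset E_q$, above the support of $f_q$. Extend $A$ and $B$ to $M$ by the identity.

The maps $f_q$ and $\sigma f_Z\sigma$ are isotopic to opposite twists. Inserting a level twist in $R$ and its inverse, we find for every integer $n$ that
\begin{equation}
f_q^{\,n}\,(\sigma f_Z\sigma)^n=f'f'',\qquad f' \text{ level of degree zero in } E_q,\quad f''\in G(R).
\end{equation}
So Lemma 2.2 applies to this map with $j=0$.

\begin{lemma}
There is a collared action of $\pi_2$ on $\Sigma_2^1$ with Euler number $\pm2$ on the boundary, which induces an isomorphism from $\pi_2$ onto the point-pushing subgroup of $\Mod(\Sigma_2,p)$.
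\end{lemma}

\begin{proof}
Put $C=\sigma A\sigma$ and $D=\sigma B\sigma$. Both $[A,B]$ and $[C,D]$ are the identity near $P$, so we can treat the relator separately in $Z_2$, $Z_1$ and $K_p$. We keep the names $A,B,C,D$ as we modify the maps.

In $Z_2$ the relator is $f_q\,\sigma f_Z\sigma$. Choose a height $s_0$ in $E_q$ above $R$. Let $U\subset Z_2$ be the open one-holed torus bounded by the circle at this height. Both commutators are the identity on $U$. Apply Lemma 2.2 to (3.2) with $n=-1$, and change $(A,B)$ as in (2.1). The relator in $Z_2$ becomes a commutator $e=[x,y]$ supported in a disc $\Delta\subset U\cap E_q$. Moreover $[A,B]$ equals $e$ on $U$.

By Proposition 3.1(iv) there is a small closed disc $\Delta'$ about $\sigma(v)$ such that $\Delta'$ and $D(\Delta')$ are disjoint and lie in $U\setminus S$. Choose $w\in G(U\setminus D(\Delta'))$ which carries $\Delta$ into $\Delta'$, and conjugate both $A$ and $B$ by $w$. This changes $[A,B]$ only in $U$, where $e$ is replaced by $wew^{-1}$. So we may assume that $x$ and $y$ are supported in $\Delta'$. The maps $A$ and $B$ are still the identity on $D(\Delta')$.

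Next replace $C$ by $e^{-1}C$. By (2.2) this multiplies $[C,D]$ by $e^{-1}$ and by $DeD^{-1}$, both of which are supported in $U$. The relator in $Z_2$ is now $DeD^{-1}$. Finally replace $(A,B)$ by
$$(DyD^{-1}A,\ DxD^{-1}B).$$
This multiplies $[A,B]$ by $De^{-1}D^{-1}$, and the relator becomes the identity on $Z_2$.

Neither commutator has changed outside $Z_2$. The maps $C,D$ are unchanged on $Z_1$, the map $B$ is unchanged near $v$, and all four maps are unchanged on $K_p$. We can therefore repeat the argument in $Z_1$ with the two pairs interchanged. This makes $[C,D][A,B]$, and hence also $[A,B][C,D]$, the identity on $Z_1$.

The relator is now $f_p\,\sigma f_p\sigma$, which is level in $E_p$ of degree $\pm2$. On the part $t>t_3$ of $K_p$ we have $D=\id$ and $C(\theta,t)=(\theta,\lambda(t))$. Multiply $C$ on the right by a diffeomorphism $\id\times\mu$ supported in this part, where $\mu=\lambda^{-1}$ near $[t_+,1]$. This does not change $[C,D]$, and it makes $C$ the identity near $t\geq t_+$. The tuple $(A,B,C,D)$ is now funnelled of degree $\pm2$, and Proposition 2.4(i) turns it into a collared action.

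No step has changed the classes of the generators in $\Mod(\Sigma_2,p)$. By Proposition 3.1(iii) they are the pushes along bases of the two handles, so they generate the point-pushing subgroup. The resulting surjection $\pi_2\to\pi_2$ is an isomorphism because surface groups are Hopfian.
\end{proof}

For odd Euler numbers we take a power of the basic commutator and use $\sigma$ to cancel the two unwanted twists. Arguments of this kind are used for mapping classes in \cite{BKM}.

\begin{lemma}
For every $h\geq2$ there is a collared action of $\pi_h$ on $\Sigma_2^1$ with Euler number $\pm(2h-3)$ on the boundary. Each element acts on $H_1(\Sigma_2^1)$ trivially or as $\sigma$.
\end{lemma}

\begin{proof}
Put $n=2h-3$. As $n$ is odd, an $n$-cycle is a commutator in the symmetric group on $n$ letters. So the one-holed torus has an $n$-fold cover with connected boundary, and this cover has genus $h-1$. This gives Culler's identity \cite{Culler}
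$$
[A,B]^n=[A_1,B_1]\cdots[A_{h-1},B_{h-1}],
$$
where the $A_i,B_i$ are words in $A,B$ which form a standard basis for the fundamental group of the cover. The exponent sum of $A$ is a non-zero cohomology class on the cover. Since the mapping class group surjects onto the symplectic group, we may choose the basis so that this class is positive on $A_1$ and zero on all other members. By Proposition 3.1(i), both $E_p$ and $E_q$ are then funnels for $A_1$, and $R$ is still thin. All the other words are the identity near $t\geq t_+$.

Let $\sigma'$ be a diffeomorphism which agrees with $\sigma$ outside $K_p$, preserves $t$ on $K_p$, and is the identity for $t\geq t_3$. Put $(A_h,B_h)=(f_Z^{-n},\sigma')$. The relator is
$$
f_p^{\,n}f_q^{\,n}f_Z^{\,n}\cdot f_Z^{-n}\,\sigma f_Z^{\,n}\sigma=f_p^{\,n}\cdot f_q^{\,n}(\sigma f_Z\sigma)^n .
$$
Apply Lemma 2.2 to $A_1$ and the inverse of (3.2), and change $(A_1,B_1)$ as in (2.1). The relator becomes $[x,y]f_p^{\,n}$, where $x,y$ are supported in a disc $\Delta\subset E_q$ above $R$.

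The map $\hat y=y\,\sigma y\sigma$ commutes with $\sigma'$. The disc $\Delta$ is disjoint from the supports of $\sigma y\sigma$ and $\sigma f_Z\sigma$. Hence
$$
[f_Z^{-n}\hat y,\ x\sigma']=f_Z^{-n}\,\hat y\,x\,\hat y^{-1}(\sigma f_Z^{\,n}\sigma)\,x^{-1}=[f_Z^{-n},\sigma']\,[y,x].
$$
Take $(f_Z^{-n}\hat y,\ x\sigma')$ as the last pair. The relator is then $f_p^{\,n}$, and the tuple is funnelled of degree $\pm n$. Now apply Proposition 2.4(i). The statement about homology holds because point pushes act trivially on $H_1$.
\end{proof}

\subsection{Proof of Theorem 1.1}

Let $\rho$ be an action of $\pi_h$ on $S^1$ and put $n=e(\rho)$, so that $|n|\leq2h-2$. By Proposition 2.4(ii) it suffices to find one collared action of $\pi_h$ on $\Sigma_g^1$ with Euler number $n$ on the boundary. Conjugation by an orientation reversing diffeomorphism changes the sign of the Euler number, so signs may be ignored. For $n=0$ take the trivial action.

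First let $g=2$. If $|n|=2m>0$, restrict the action of Lemma 3.2 to a subgroup $\pi_{m+1}\subset\pi_2$ of index $m$. This multiplies the Euler number by $m$. If $|n|=2m-1$, take the action of $\pi_{m+1}$ from Lemma 3.3. In both cases $m+1\leq h$. Precomposing with a pinch map $\pi_h\to\pi_{m+1}$ does not change the Euler number.

Now let $g>2$. Choose a $\sigma$-invariant surjection
$$\omega:H_1(\Sigma_2^1)=H_1(Z_1)\oplus H_1(Z_2)\longrightarrow\Z/(g-1).$$
It is invariant under the action just constructed. The associated cyclic cover has genus $g$. It has $g-1$ boundary circles, which the deck group permutes simply transitively. Choose one of them. Each element of $\pi_h$ has a unique lift which preserves this circle, and these lifts form a collared action. They commute with the deck group, so they preserve every boundary circle and act on each with Euler number $n$. Cap off all the circles except the chosen one using Proposition 2.4(iii). \qed

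\subsection{Proof of Theorem 1.2}

Use Lemma 3.2 to identify $\pi_2$ with $\pi_1(\Sigma_2,p)$ so that each $\gamma$ acts on $\pi_1(\Sigma_2,p)$ as conjugation by $\gamma$. Let $(\Sigma_g,\tilde p)\to(\Sigma_2,p)$ be the cyclic cover of degree $g-1$ defined by $\omega$. Restrict the action to $\pi_g=\pi_1(\Sigma_g,\tilde p)$. Lift it as in section 3.3, and cap off all boundary circles except the one at $\tilde p$.

In the resulting action on $\Sigma_g^1$, each $\gamma\in\pi_g$ induces conjugation by $\gamma$ on $\pi_1(\Sigma_g,\tilde p)$. By the Dehn--Nielsen--Baer theorem \cite[Ch.~8]{FM}, the action therefore lifts the point-pushing homomorphism. Its Euler number on the boundary is $\pm(2g-2)$, which is that of a Fuchsian action. Attaching a cylinder from Proposition 2.4(ii) makes the boundary action Fuchsian and does not change the classes in $\Mod(\Sigma_g,\tilde p)$. \qed

\subsection{Proof of Theorem 1.3}

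Put $h=\lfloor(|n|+3)/2\rfloor$, so that $h\geq 2$ and $|n|\leq2h-2$. Section 3.3 gives a collared action of $\pi_h$ on $\Sigma_g^1$ with Euler number $-n$ on the boundary. Attach the cylinder with the funnelled tuple of degree $n$ from the proof of Proposition 2.4, and apply Lemma 2.3. This expresses a standard twist $\tau^n$ as a product of $h$ commutators in $\Diff_c(\Sigma_g^1)$. Conversely, the mapping class of $\tau^n$ has commutator length $h$ by \cite{BKM}, so fewer commutators do not suffice. \qed

\section{Variations and extensions}

\subsection{Lower regularity}

Theorem 1.1 also holds for $C^r$ actions and $C^r$ extensions, for every integer $r\geq0$ other than $3$. The given action $\rho$ enters the proof only through the cylinder $M'$ in Proposition 2.4, where Lemma 2.2 is applied to a level map. We choose $\tau_0$ high in the funnel, where $A_1'$ is smooth.

Two facts are then needed in class $C^r$. The first is that the group $G(D)$ of a disc is perfect. This is due to Fisher \cite{Fisher} for $r=0$ and to Mather \cite{Mather} for $r\geq 1$, $r\neq3$. The second is the factorisation of level maps in section 2.2. For $r\geq1$ its proof is unchanged. For $r=0$, choose $\varepsilon>0$ so small that all the functions $\varepsilon(\psi_1+\dots+\psi_j)$ have slope less than one in absolute value. Reduce to the case $|\varphi|<\varepsilon$, and truncate $\varphi$ at $\pm\varepsilon(\psi_1+\dots+\psi_j)$ instead of multiplying it by the partition of unity.

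\subsection{Small genus}

Let $h\geq2$. For $g=0$ every action extends, by Proposition 2.4(iii). For $g=1$ an action extends if and only if $e(\rho)=0$. Indeed, the group of orientation preserving diffeomorphisms of $\Sigma_1^1$ is homotopy equivalent to $\operatorname{SL}_2(\Z)$. Its second cohomology is finite, so the Euler number of the boundary must vanish. Conversely, if $e(\rho)=0$ then Proposition 2.4(ii) joins $\rho$ to the trivial action. The extension problem for $\pi_h$ and $\Sigma_g^1$ is thus settled for all $g\geq0$ and $h\geq2$.

Our arguments use two handles of the base, and they do not decide the case $h=1$. Theorem 1.1 shows only that for $g\geq 2$ an action of $\Z^2$ extends after one stabilisation.

\subsection{Disc pushing and handle pushing}

The kernel of $\Mod(\Sigma_g^1)\to\Mod(\Sigma_g)$ is the disc-pushing subgroup $\pi_1(T^1\Sigma_g)$. Its image in $\Mod(\Sigma_{g+1})$, after a handle is attached, is the handle-pushing subgroup.

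\begin{corollary}
For $g\geq2$ the disc-pushing subgroup is realised by homeomorphisms of $\Sigma_g^1$ which fix the boundary point-wise. Hence the handle-pushing subgroup is realised by homeomorphisms of $\Sigma_{g+1}$.
\end{corollary}

\begin{proof}
Take the action of Theorem 1.2, with Fuchsian boundary action $\rho$. Let $\tilde\pi$ be the group of all lifts to $\R$ of elements of $\rho(\pi_g)$. It acts on the open annulus $\R^2/\Z(1,1)$ by $\gamma(x,y)=(\gamma(x),y)$; compare the actions on the annulus in \cite{Militon}. Compactify the end $x-y\to-\infty$ by a circle with coordinate $x$, and the other end by a circle with coordinate $y$. As $\gamma(x)-x$ is bounded, the action extends continuously. It is $\rho$ on the first circle and trivial on the second.

Glue the first circle to $\partial\Sigma_g^1$. We obtain an action of $\tilde\pi$ which fixes the new boundary point-wise. The unit translation acts as a Dehn twist about the boundary, and the quotient $\pi_g$ acts by point pushes. So $\tilde\pi$ maps isomorphically onto the disc-pushing subgroup. Extension by the identity gives the second statement.
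\end{proof}

This action is not smooth at the boundary. The corollary therefore does not answer the questions in \cite[\S2.1]{MT} about realising these two groups by diffeomorphisms.

\end{document}
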